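\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\capa}{\mathtt{cap}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\LL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A $(2+\eps)$-Approximation for Three-Dimensional Knapsack\\ with Rotations, and Tight Bounds for Container Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the three-dimensional Knapsack problem (3DK), we are given axis-aligned cuboids with profits and want to pack a most profitable subset into the unit cube. Jansen, Kar, Khan, Sreenivas, and Tutas (2025) obtained the approximation ratio $139/29+\eps$, and $30/7+\eps$ when rotations by 90 degrees are allowed. Their algorithms compute \emph{container packings}, and they showed that without rotations these cannot give a ratio below $3$.

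We give a polynomial-time $(2+\eps)$-approximation with rotations. Without rotations, we prove that the ratio of container packings is exactly $3$, and that volume $\opt/2-\eps$ can be packed in polynomial time. We also reduce the absolute ratio for 3D Bin Packing from $5$ to $3$ with rotations, and from $6$ to $5$ without.

All these results follow from one structural lemma: up to items of total volume $\eps$, every packing of cuboids is the union of two packings into $O_\eps(1)$ containers. The number two is optimal. This is the three-dimensional counterpart of the planar structural lemma of Bansal, Caprara, Jansen, Pr\"adel, and Sviridenko. It needs no resource augmentation, and it keeps items that are thin in different directions in the same packing.
\end{abstract}

\section{Introduction}
Three-dimensional Knapsack (3DK) asks for a most profitable set of cuboids that can be placed, axis-aligned and without overlap, in a unit cube. In the variant 3DKR, the cuboids may also be rotated by 90 degrees around any axis. The problem goes back to Gilmore and Gomory \cite{GG} and is the basic model of container loading.

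Diedrich, Harren, Jansen, Th\"ole, and Thomas \cite{DHJTT} gave the first guarantees, $7+\eps$ for 3DK and $5+\eps$ for 3DKR. Chleb\'ik and Chleb\'ikov\'a \cite{CC} ruled out an approximation scheme for 3DK. Jansen, Kar, Khan, Sreenivas, and Tutas \cite{JKKST} improved the two ratios to $139/29+\eps$ and $30/7+\eps$. They divide the knapsack into a constant number of containers, each filled by a simple rule, and show that the best such packing can be approximated arbitrarily well. It remains to compare it with the optimum. For 3DK, they place the worst-case ratio between $3$ and $139/29$.

In the plane, this comparison is understood up to items of small total area. Bansal, Caprara, Jansen, Pr\"adel, and Sviridenko \cite{BCJPS} showed that every packing of rectangles can be turned into a structured packing of nearly the same rectangles. Space brings two new difficulties. Thin items pointing in different directions can interlock, an obstacle noted in \cite{BCKS}. Also, a flat item has two long sides, and linear grouping rounds only one of them. The bounds of \cite{JKKST} for 3DK are mostly obtained by keeping only the items that are thin in one chosen direction.

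\subsection{Our results}
We show that both difficulties together cost a factor of two. Container packings are defined in Section~\ref{sec:cont}.

\begin{theorem}\label{thm:split}
For every $\eps>0$ there is a constant $K$ such that every set of cuboids that fits in the unit cube can be partitioned into three parts: a set of volume at most $\eps$, and two sets that each have a container packing with at most $K$ containers.
\end{theorem}

One container packing is not enough (Section~\ref{sec:lower}). The small remainder may carry most of the profit, so it cannot be discarded. A finer version of the theorem lets us make room for it, which gives the following results (see Table~\ref{tab}).

\begin{theorem}\label{thm:rot}
For every constant $\eps>0$, there is a polynomial-time $(2+\eps)$-approximation algorithm for 3DKR.
\end{theorem}

\begin{theorem}\label{thm:norot}
For every constant $\eps>0$, there is a polynomial-time $(3+\eps)$-approximation algorithm for 3DK that uses container packings. If no profit exceeds the volume of its item, then a packing of profit at least $\opt/2-\eps$ can be found in polynomial time.
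\end{theorem}

\begin{theorem}\label{thm:bp}
3D Bin Packing has a polynomial-time algorithm with absolute approximation ratio $3$ when rotations are allowed, and one with ratio $5$ when they are not.
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
&\textbf{General case}&\textbf{Cardinality case}&\textbf{Profit = Volume}\\\hline
Without rotations&$139/29\to\mathbf 3$&$17/4\to\mathbf 3$&$4\to\mathbf 2^{\,*}$\\\hline
With rotations&$30/7\to\mathbf 2$&$24/7\to\mathbf 2$&$3\to\mathbf 2$\\\hline
\end{tabular}
\caption{The ratios of \cite{JKKST} and of this paper, omitting $+\eps$. The starred entry has an additive error $\eps$, so it is a ratio of $2+\eps$ whenever $\opt$ is at least a fixed positive constant.}
\label{tab}
\end{table}

The ratio $3$ matches the lower bound of \cite{JKKST} and so closes their gap for container packings. We do not reach $2+\eps$ for general profits without rotations, where container packings provably cannot do so. We also do not claim that $2$ is the best ratio for 3DKR. The constants in our running times are very large.

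\paragraph{Technique.}
We treat the axes one at a time. On each axis we want to move the endpoints of all long sides to constantly many points without shortening any side, although the packing may have no free space. We choose a constant number of reference points and deform the axis in two opposite ways. One deformation pushes every point away from a nearby reference point, and the other pulls it closer. Almost every long side is stretched by one of the two, and by enough to be rounded.

The main issue is that some sides must survive \emph{both} deformations, at whatever position they lie. These sides have constantly many lengths. We take the reference points from a ball in the additive group generated by those lengths. The polynomial growth of the ball then makes the deformation almost equal at both ends of such a side. Once all long sides are rounded, random sampling produces the containers, however the thin items interlock.

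\subsection{Related work}
For rectangles, G\'alvez et al.\ \cite{Galvez} broke the ratio $2$. Kar, Khan, and Wiese \cite{KKW} obtained $13/7+\eps$ without rotations, a ratio below $3/2$ with rotations, and a PTAS for the cardinality case with rotations. Hypercubes admit a PTAS \cite{JKLS}. For 3D Bin Packing, Kar, Khan, and Rau \cite{KKR} gave the absolute ratio $6$, and $5$ with rotations. Caprara \cite{Caprara} gave an asymptotic ratio of about $2.86$, which Sharma \cite{Sharma} extended to rotations and \cite{KKR} improved to about $2.54$ without rotations.

We borrow several ideas. Containers and their reduction to the Generalized Assignment Problem (GAP) come from \cite{Galvez,JKKST}. Linear grouping is from \cite{VL,KR}. Rotating thin leftover items into a freed strip is used in the plane in \cite{Galvez,KKW}. The closest precedent for splitting a packing so that its parts can be rounded is the work of Jansen and Pr\"adel \cite{JP} on 2D Bin Packing. The new ingredient is Lemma~\ref{lem:axis}.

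\section{Notation and Preliminaries}
There are $n$ items. Item $i$ has sides $s_x(i),s_y(i),s_z(i)\in(0,1]$, volume $v(i)$, and profit $p(i)\ge0$. We extend $v$ and $p$ to sets by summation. Intervals or boxes are \emph{disjoint} if their interiors are. In a packing, each item occupies one interval on each axis, and any two items have disjoint intervals on some axis. Let $\OPT$ be an optimal packing and $\opt$ its profit. We assume that $1/\eps$ is an integer and at least $10$.

We use the standard shifting argument in the following form.

\begin{lemma}\label{lem:shift}
Let $\eps,t_0>0$, and let $\varphi$ satisfy $0<\varphi(t)<t$. Suppose each item has a nonnegative weight and at most six associated numbers. Then for some $t$ among the first $\lceil6/\eps\rceil$ terms of $t_0,\varphi(t_0),\varphi(\varphi(t_0)),\dots$, the items with a number in $(\varphi(t),t)$ carry at most an $\eps$ fraction of the weight.
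\end{lemma}
\begin{proof}
The intervals $(\varphi(t),t)$ are disjoint, so each item is counted at most six times.
\end{proof}

\section{Container Packing}\label{sec:cont}
\subsection{Classification of containers}
We need only three of the container types of \cite{JKKST}. A \emph{container} is a box $C$ with a nonempty set $A$ of \emph{filling axes}. It is a Stack, Area, or Volume container if $|A|$ is $1$, $2$, or $3$, respectively. An item \emph{fits} $C$ with accuracy $\eps$ if
\begin{itemize}
\item none of its sides exceeds the corresponding side of $C$, and
\item when $|A|\ge2$, its side on each filling axis is at most $\eps$ times that of $C$.
\end{itemize}
The \emph{size} of item $i$ in $C$ is $\prod_{a\in A}s_a(i)$. The capacity $\capa(C)$ is the product of the sides of $C$ on the axes in $A$.

\begin{definition}
A set of items is \emph{$(\eps,K)$-packable} in a box $Q$ if there are at most $K$ disjoint containers in $Q$, and each item can be assigned to a container that it fits with accuracy $\eps$, so that no capacity is exceeded. We call such an assignment a \emph{container packing}.
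\end{definition}

Fitting items can always be placed in a Stack container if they respect its capacity. In an Area or Volume container, Next-Fit-Decreasing-Height (NFDH) places them if their total size is at most $(1-3\eps)\capa(C)$; see \cite{CGJT} and \cite[Section~2.1]{JKKST}. There each item has size at most $\eps^2\capa(C)$. So if we drop the items with the least profit per size, a container packing becomes an actual packing at the loss of an $O(\eps)$ fraction of its profit. The same holds for volume in place of profit.

The next lemma is essentially from \cite{Galvez,JKKST}. We include a proof because we do not restrict the sides of the containers.

\begin{lemma}\label{lem:alg}
Let $\eps,K,b$ be constants. With or without rotations, one can compute in polynomial time a packing into $b$ unit cubes whose profit is at least $(1-O(\eps))p(S)$ for every union $S$ of $b$ sets that are $(\eps,K)$-packable in the unit cube.
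\end{lemma}
\begin{proof}
We first make every container side equal to $qs$, where $s$ is a side of an item and $q\le n/\eps$ is an integer. On a non-filling axis, shrink the container to its longest item.

On a filling axis of an Area or Volume container, let $s$ be the longest item side and replace the container side $L$ by $s\min\{\lfloor L/s\rfloor,n/\eps\}$. All items still fit. If the minimum is $n/\eps$ on some axis, the capacity still suffices. Otherwise it drops by at most a $3\eps$ fraction, which costs an $O(\eps)$ fraction of the profit.

In a Stack container, give the $1/\eps$ thickest items their own containers. If further items remain, discard the least profitable of these $1/\eps$ items, and use its thickness $s$ to round the total thickness of the further items up to a multiple of $s$.

There are now polynomially many choices for the containers of each cube. Whether a choice fits can be tested by enumeration: after pushing the containers toward the origin, each coordinate is a sum of container sides. For each choice, assigning the items is an instance of GAP with constantly many knapsacks, which has a PTAS \cite{Galvez}. With rotations, an item's size in a container is the least size of a fitting orientation. Finally, we place the items as described above.
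\end{proof}

Thin items of very small total volume are easy to pack.

\begin{lemma}\label{lem:slab}
Let $B$ be a box with all sides in $[\gamma,1]$, and let $\rho=\eps\gamma^2/4$. Let $T$ be a set of items with $v(T)\le\rho^3$, each with $x$-side at most $\rho$ and with its other sides at most those of $B$. Then $T$ is $(\eps,4)$-packable in $B$, with every container at most half full. The same holds for the other axes.
\end{lemma}
\begin{proof}
Cut $B$ along $x$ into four equal containers, one for each set of filling axes that includes $x$. Send an item to the container whose other filling axes are those on which its side is at most $\eps$ times the side of $B$. It fits there, and its size is at most $v(i)/(\eps\gamma)^2$. The total size is at most $\gamma^3/8$, and each capacity is at least $\gamma^3/4$.
\end{proof}

\subsection{Our structural lemma}
Let $0<\mu<\delta$. A side is \emph{long} if it is at least $\delta$ and \emph{short} if it is at most $\mu$. An item is \emph{separated} if each of its sides is long or short. A separated item is \emph{big}, a \emph{plate}, a \emph{rod}, or a \emph{grain} if it has three, two, one, or no long sides, respectively. Order the axes as $x,y,z$. The \emph{first axis} of a plate is the earlier of its two long axes. It is $x$ or $y$, and it is $y$ exactly if the $x$-side is short.

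Consider a packing of separated items in a box $Q$ with sides $W_x,W_y,W_z\le1$. An axis $a$ is \emph{tame} if
\begin{itemize}
\item[(a)] the $a$-intervals of all items lie in one interval of length $W_a-\delta$, or
\item[(b)] the $a$-intervals of the plates with first axis $a$ have a common interior point.
\end{itemize}
A plate is \emph{critical} if its first axis is not tame.

\begin{lemma}[Structural lemma]\label{lem:main}
For all $\eps,\delta\in(0,1)$ there are $\mu\in(0,\delta)$ and $K$ with the following property. For every packing of a set $P$ of separated items in a box $Q$ with sides at most $1$, there are sets $R,P^+,P^-\subseteq P$ such that
\begin{itemize}
\item $v(R)\le\eps$ and $P^+\cup P^-=P\setminus R$,
\item $P^+$ and $P^-$ are both $(\eps,K)$-packable in $Q$, and
\item every item of $P\setminus R$ that is not a critical plate lies in both $P^+$ and $P^-$.
\end{itemize}
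\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\mu(\delta)$ be given by Lemma~\ref{lem:main} for accuracy $\eps/2$. By Lemma~\ref{lem:shift}, for one of constantly many values of $\delta$ the items that are not separated have volume at most $\eps/2$. Apply Lemma~\ref{lem:main} to the other items.
\end{proof}

\section{Proof of the Structural Lemma}
A \emph{redrawing} of a family of intervals in $[0,W]$ replaces each member by an interval in $[0,W]$, so that disjoint members stay disjoint. Redrawing the intervals of a packing on one axis gives a packing of resized boxes. If a map $f$ into $[0,W]$ is non-decreasing on the endpoints, then replacing each $[t_1,t_2]$ by any subinterval of $[f(t_1),f(t_2)]$ is a redrawing.

In Sections~\ref{sec:two} and~\ref{sec:tame} we fix $0<\eta\le10^{-3}$, $0<\delta<1$, and an integer $K\ge1$. A \emph{constant} depends only on these, and $O(\cdot)$ hides absolute factors. We are given $W\le1$, a set $\Lambda\subseteq[\delta,1]$ of at most $K$ lengths, and a finite family of intervals in $[0,W]$, which may overlap. Each interval is labelled in one of three ways:
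\begin{itemize}
\item \emph{short}, with length at most $\mu$;
\item \emph{rigid}, with length in $\Lambda$;
\item \emph{flexible}, with any length that is at least $\delta$.
\end{itemize}
Rigid and flexible intervals are called \emph{long}, and they have nonnegative weights.

\subsection{Two redrawings of one axis}\label{sec:two}
\begin{lemma}\label{lem:axis}
There are constants $\mu>0$ and $K'$ for which the following holds. We can delete long intervals that carry an $O(\eta)$ fraction of the weight, delete short intervals that all lie in a set of measure $O(\eta)$, give each remaining flexible interval a sign $+$ or $-$, and choose a set $G$ of at most $K'$ points, with this effect. For each sign $\sigma$, the remaining short intervals, rigid intervals, and flexible intervals of sign $\sigma$ have a redrawing in which
\begin{itemize}
\item every short interval has $1-3\eta$ times its old length, and
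\item every long interval has at least its old length and has both endpoints in $G$.
\end{itemize}
\end{lemma}

We prove the lemma in four steps. Put $\tau=\eta\delta/4$.

\paragraph{Step 1: Reference points.}
Let $F_k\subset\mathbb R$ consist of all sums of at most $k$ terms from $\pm(\Lambda\cup\{W\})$, with repetition allowed. Then $|F_k|\le(2k+1)^{K+1}$, and $0,W\in F_k$ for $k\ge1$. For $t\in[0,W]$, let $\ell_k(t)$ and $r_k(t)$ be the distances from $t$ to $F_k\cap(-\infty,t]$ and to $F_k\cap[t,\infty)$. Both are non-increasing in $k$. Call $t$ \emph{$k$-stable} if
\[
\ell_{k+1}(t)\ge(1-\tau)\ell_k(t)\qquad\text{and}\qquad r_{k+1}(t)\ge(1-\tau)r_k(t).
\]

\begin{claim}\label{cl:stable}
There is a constant $L$ such that every $t\in[0,W]$ is $k$-stable for all but at most $\tau L$ values $k\in\{1,\dots,L\}$.
\end{claim}
\begin{proof}
Fix $t$, and suppose the first inequality fails for $u$ values $k\le L$. Every $\lceil1/\tau\rceil$ failures reduce $\ell_k$ by a factor of more than $2$. So for $q=\lfloor u/\lceil1/\tau\rceil\rfloor$ there are $k_0<\dots<k_q\le L+1$ with $\ell_{k_i}<\ell_{k_{i-1}}/2$. The numbers $e_i=\ell_{k_{i-1}}-\ell_{k_i}$ lie in $F_{2L+2}$ and satisfy
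\[
e_i>\ell_{k_i}\ge e_{i+1}+\dots+e_q .
\]
Their $2^q$ subset sums are therefore distinct. These sums lie in $F_{L(2L+2)}$, so $2^q\le(2L+1)^{2K+2}$. Hence $u=O(K\tau^{-1}\log(2L+1))$. The same bound holds for $r_k$, and the claim follows for large $L$.
\end{proof}

\paragraph{Step 2: Anchors and zones.}
Let $H$ consist of $1$ and the positive elements of $F_{2L+1}$. Let $J\ge2$ be a constant integer so large that $6|H|/J\le\eta$ and $2|F_L|\tau^{J-1}\le\eta$. Choose
\[
k\in\{1,\dots,L\},\qquad\theta\in[1/3,2/3],\qquad j\in\{J,\dots,2J-1\}
\]
independently and uniformly at random. The set $F=F_k\cap[0,W]$ cuts $[0,W]$ into \emph{cells}, and the length of each cell lies in $H$.

For $t$ in the interior of a cell $[p,p']$, let $c(t)=(t-p)/(p'-p)$. The \emph{anchor} $\pi(t)$ is $p$ if $c(t)\le\theta$, and $p'$ otherwise. For $t\in F$, let $\pi(t)=t$. The \emph{offset} of $t$ is $o(t)=t-\pi(t)$, and we write $d(t)=|o(t)|$.

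We classify distances by the set
\[
N=\bigcup_{h\in H}\,[\tau^jh,\ \tau^{-j}h].
\]
The components of $(0,\infty)\setminus N$ are called \emph{gaps}. The \emph{zones} are the gaps, the components of $N$, and the set $\{0\}$. A number $d\in[0,1]$ is \emph{clear} if its ratio to every boundary point of $N$ lies outside $[\tau,1/\tau]$. A point $t$ is \emph{regular} if $t\in F$, or if $|c(t)-\theta|>10\eta$ and $d(t)$ is clear.

For a fixed $t$, the condition on $c(t)$ fails with probability at most $60\eta$. Given $k$ and $\theta$, each $h\in H$ makes $d(t)$ unclear for at most six values of $j$. Together with Claim~\ref{cl:stable}, this shows that $t$ is regular and $k$-stable with probability $1-O(\eta)$. We delete each long interval unless both its endpoints are regular and $k$-stable. We fix $k,\theta,j$ so that this deletes an $O(\eta)$ fraction of the weight.

\paragraph{Step 3: The two maps.}
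Fix a sign $\sigma$. For $d\in[0,1]$ define
\[
D(d)=\begin{cases}
d&\text{if }d\in N\cup\{0\},\\
u'&\text{if $d$ lies in the gap $(u,u')$ and }\sigma=+,\\
u&\text{if $d$ lies in the gap $(u,u')$ and }\sigma=-.
\end{cases}
\]
The gap is bounded because $1\in N$. If $d<d'$ are clear and lie in different zones, then
\begin{equation}\label{eq:zones}
\max\{d,D(d)\}\le\tau\min\{d',D(d')\}.
\end{equation}
This is trivial for $d=0$. Otherwise the maximum is at most the upper end of the zone of $d$, and the minimum is at least the lower end of the zone of $d'$. If $d$ or $d'$ lies in $N$, clearness gives the factor $\tau$. If neither does, a whole component of $N$ separates the two gaps and gives this factor.

For a regular point $t$ with offset $o$, write $D=D(|o|)$ and put
\[
f(t)=\pi(t)+\sgn(o)\,(1+2\sigma\eta)\,D+\eta tD .
\]
Thus $f(t)$ lies on the same side of $\pi(t)$ as $t$, at a distance between $(1-3\eta)D$ and $(1+3\eta)D$. The second term pushes $t$ away from its anchor if $\sigma=+$ and pulls it closer if $\sigma=-$. The last term will stretch an interval whose two offsets are nearly equal.

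\begin{claim}\label{cl:mono}
On regular points, $f$ is non-decreasing and takes values in $[0,W]$. Where $d(t)\in N$, it has slope at least $1-3\eta$.
\end{claim}
\begin{proof}
Consider first points on the same side of the same anchor. While $d(t)$ stays in a gap, $f(t)$ is a fixed number plus $\eta tD$. While $d(t)$ stays in a component of $N$, we have $f(t)=t+2\sigma\eta\,o(t)+\eta t\,d(t)$, which has slope at least $1-3\eta$. Points in different zones keep their order by \eqref{eq:zones}.

It remains to show that $f$ moves no point of a cell $[p,p+h]$ across $p+\theta h$. If $d(t)\in N$, then $|f(t)-t|\le3\eta h$, while $t$ is more than $10\eta h$ away from $p+\theta h$. If $d(t)$ lies in a gap, this gap is below $\tau^jh$, because $d(t)<h$ and $h\in H$. Then $|f(t)-\pi(t)|\le2\tau h<h/3$.
\end{proof}

Give a flexible interval $[t_1,t_2]$ the sign $+$ if $o(t_2)\ge o(t_1)$, and the sign $-$ otherwise.

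\begin{claim}\label{cl:stretch}
Let $[t_1,t_2]$ be a remaining interval that is rigid, or flexible of sign $\sigma$. Let $D_i=D(d(t_i))$ and $D^*=\max\{D_1,D_2\}$. Then
\[
f(t_2)-f(t_1)\ge t_2-t_1+3\tau D^*.
\]
\end{claim}
\begin{proof}
Write $o_i=o(t_i)$. For $t\in[0,1]$ and an offset $o$, with $d=|o|$ and $D=D(d)$, let
\[
\Phi_t(o)=\sgn(o)\bigl((1+2\sigma\eta)D-d\bigr)+\eta tD .
\]
Then $f(t)=t+\Phi_t(o(t))$. Since $\sigma(D-d)=|D-d|$, we have
\begin{equation}\label{eq:E}
\sigma\Phi_t(o)=\sgn(o)\,E(d),\qquad E(d)=|D-d|+\kappa\eta D,\qquad\kappa=2+\sigma\sgn(o)\,t\in[1,3].
\end{equation}
We will show that for every $t\in[0,1]$,
\begin{equation}\label{eq:key}
\Phi_t(o_2)\ge\Phi_t(o_1)-\tau D^*.
\end{equation}
This suffices. Indeed, $\Phi_{t_2}(o_i)-\Phi_{t_1}(o_i)\ge\eta\delta D_i$ for $i=1,2$. Using \eqref{eq:key} with $t=t_2$ and with $t=t_1$, we get $\Phi_{t_2}(o_2)-\Phi_{t_1}(o_1)\ge\eta\delta D_i-\tau D^*$ for both $i$. Now recall that $\eta\delta=4\tau$.

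\emph{Flexible intervals.} Here $\sigma(o_2-o_1)\ge0$. If the offsets have opposite signs or one of them is zero, then \eqref{eq:key} follows from \eqref{eq:E} and $E\ge0$. Otherwise they have the same $\kappa$, and it is enough to show
\[
E(d)\le E(d')+\tau D(d')\qquad\text{for clear }0<d\le d'.
\]
Within one zone $E$ is non-decreasing, except in a gap with $\sigma=+$. In that case $E(d)-E(d')=d'-d\le\tau D(d')$, as $d'$ is clear. For different zones, \eqref{eq:zones} gives
\[
E(d)\le2\max\{d,D(d)\}\le2\tau D(d')\le\eta D(d')\le E(d').
\]

\emph{Rigid intervals.} Let $\lambda=t_2-t_1\in\Lambda$. Since $F_k\pm\lambda\subseteq F_{k+1}$, we have $\ell_{k+1}(t_2)\le\ell_k(t_1)$ and $\ell_{k+1}(t_1)\le\ell_k(t_2)$. By stability, each of $\ell_k(t_1),\ell_k(t_2)$ is at least $1-\tau$ times the other. The same holds for $r_k$.

So either both endpoints lie in $F$, in which case \eqref{eq:key} is trivial, or neither does and $|c(t_1)-c(t_2)|\le3\tau$. In the second case, regularity forces $o_1$ and $o_2$ to have the same sign. It follows that
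\[
e:=|o_2-o_1|\le\tau\max\{|o_1|,|o_2|\}.
\]
By \eqref{eq:zones}, $|o_1|$ and $|o_2|$ lie in the same zone. On offsets of one sign within one zone, $\Phi_t$ is $1$-Lipschitz. It therefore suffices to show $e\le\tau D^*$.

If the zone lies in $N$, or if $\sigma=+$, then $D^*\ge\max\{|o_1|,|o_2|\}$ and we are done. Otherwise the zone is a gap $(u,u')$ and $D^*=u$. Observe that $e=|\lambda-\pi(t_2)+\pi(t_1)|$ is $0$ or an element of $H$. In the latter case $[e,\tau^{-j}e]\subseteq N$. As $e<u'$, this interval lies below the gap, so $e\le\tau^ju\le\tau D^*$.
\end{proof}

\paragraph{Step 4: The redrawings.}
Let $G$ consist of the points
\[
p+q\,\tau^{j+1}h\qquad(p\in F,\ h\in H,\ q\in\mathbb Z,\ |q|\le3\tau^{-2j-1})
\]
that lie in $[0,W]$. Its size is bounded by a constant. Consider a regular point $t$ and let $D=D(d(t))$. If $D=0$, then $f(t)\in F\subseteq G$. Otherwise $D\in[\tau^jh,\tau^{-j}h]$ for some $h\in H$, and there is a point of the displayed form within distance $\tau D$ on each side of $f(t)$. By Claim~\ref{cl:stretch}, the image $[f(t_1),f(t_2)]$ of a long interval thus contains an interval of length at least $t_2-t_1$ with endpoints in $G$. We take this as its new interval.

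For the short intervals, let $U$ be the set of all $t\notin F$ with $|c(t)-\theta|>10\eta$ and $d(t)>\tau^{j-1}$. Since $1\in H$, each $t\in U$ is regular and has $d(t)\in N$. The set $U$ is a union of at most $2|F|$ intervals. Its complement in $[0,W]$ has measure at most $20\eta+2|F|\tau^{j-1}\le21\eta$. Delete the short intervals that are not contained in $U$. For a small enough constant $\mu$, they lie in a set of measure at most $22\eta$. By Claim~\ref{cl:mono}, the image of every other short interval contains an interval of $1-3\eta$ times its length.

These choices form a redrawing by Claim~\ref{cl:mono}. The deletions and the set $G$ do not depend on $\sigma$. This proves Lemma~\ref{lem:axis}.\qed

\subsection{Tame axes}\label{sec:tame}
On a tame axis, the flexible intervals can be made rigid beforehand.

\begin{lemma}\label{lem:tame}
There are constants $\mu>0$ and $K'$ for which the following holds. Suppose that all intervals lie in one interval of length $W-\delta$, or that the flexible intervals have a common interior point. Then, after deleting short intervals that lie in a set of measure $O(\eta)$, there is a redrawing in which short and rigid intervals keep their lengths, no flexible interval gets shorter, and the flexible intervals have at most $K'$ different lengths.
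\end{lemma}
\begin{proof}
In the first case, translate the family into $[0,W-\delta]$ and apply $t\mapsto(1+\delta)t$. Every long interval gains at least $\delta^2$, so we can round the flexible lengths up to multiples of $\delta^2$.

In the second case, let $q$ be the common point. Let $\Sigma$ be the set of all sums of elements of $\Lambda$, including the empty sum, that are at most $W$. Its size is at most $(K+1)^{1/\delta}$. Put $g=\eta/|\Sigma|$, let $\alpha(t)$ be the distance from $t$ to $\Sigma\cap[0,t]$, and define
\[
f(t)=\begin{cases}t-\min\{\alpha(t),g\}&\text{if }t<q,\\ t+\min\{\alpha(W-t),g\}&\text{if }t\ge q.\end{cases}
\]
This map is non-decreasing and takes values in $[0,W]$. For $\lambda\in\Lambda$ we have $\alpha(t+\lambda)\le\alpha(t)$ whenever both sides are defined. Hence $f$ shortens no rigid interval that lies on one side of $q$. It shortens no interval with $t_1<q\le t_2$ either.

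For a flexible interval $[t_1,t_2]$ there are two possibilities. If $f(t_1)\in\Sigma$ and $f(t_2)\in W-\Sigma$, we use the whole image, which has one of at most $|\Sigma|^2$ lengths. Otherwise the image is longer by at least $g$, and we round the length up to a multiple of $g$.

Finally, delete the short intervals that meet the point $q$ or a set $[s,s+g]\cup[W-s-g,W-s]$ with $s\in\Sigma$. They lie in a set of measure $O(\eta+|\Sigma|\mu)$. On every other short interval, $f$ is a translation.
\end{proof}

\subsection{Redrawing the packing}
We now prove Lemma~\ref{lem:main}. The \emph{mass} $m(i)$ of an item is the product of its short sides, so big items have mass $1$. We have $v(i)\le m(i)\le v(i)/\delta^3$, and hence $m(P)\le\delta^{-3}$. Choose $\eta$ such that $\eta/\delta^3$ is smaller than $\eps$ by a large absolute factor. Call a mass \emph{negligible} if it is $O(\eta/\delta^3)$. From now on, a \emph{constant} depends only on $\eps$ and $\delta$. We choose $\mu$ last, and none of the other constants will depend on it.

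Initially each item has a \emph{slot}, namely its box in the given packing. A slot keeps the mass and the set of long axes of its item throughout. We maintain two packings $\LL^+$ and $\LL^-$ of slots, both initially equal to the given packing. A slot may be deleted from both. It may also receive a sign $\sigma$, and then it stays only in $\LL^\sigma$. We process the axes $a=x,y,z$ in this order. Before its turn, the intervals on axis $a$ are the original ones, so they are the same in both packings. Each axis is processed in two steps.

\paragraph{Linear grouping.}
Consider the remaining slots of rods and plates whose \emph{last} long axis is $a$. Divide them into classes according to their set of long axes, their sign (if any), and, for plates, their lengths on the first axis in $\LL^+$ and $\LL^-$. The first axis has already been processed, so the number of classes is at most a constant $c$.

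Let $\nu=\eta/c$. Sort each class by non-increasing length on axis $a$. Cut it into consecutive \emph{groups} of mass in $[\nu,\nu+\mu]$, where the last group may be lighter. There are at most $c+\delta^{-3}/\nu$ groups. On axis $a$, shrink the slots of each group $g$ to the least length in that group.

Let $S_g$ be the set of slots of group $g$. Let $T_g$ be the set of items of the next group in the same class, or the empty set if there is none. The items of $T_g$ will be packed in the space of $S_g$. The items of the first group of each class go to $R$. They have mass at most $2\eta$ in total, provided $\mu\le\nu$.

\paragraph{Redrawing.}
Declare the $a$-intervals of the big slots and of the slots just grouped to be rigid. They have constantly many lengths, as there are at most $\delta^{-3}$ big items. The other long $a$-intervals belong to plates with first axis $a$, and we declare them flexible. If $a$ is tame, we first apply Lemma~\ref{lem:tame} to both packings and then declare the flexible intervals rigid too.

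Now apply Lemma~\ref{lem:axis}, with masses as weights. A slot with a flexible interval receives the sign of that interval. Use the redrawing for $\sigma$ in $\LL^\sigma$, and delete the slots whose intervals were deleted. Only slots of critical plates receive a sign, and they receive one only once.

\paragraph{The deleted mass.}
The deleted long intervals have negligible mass. For the short ones, note that a slot of mass $m$ always has volume at least $(1-3\eta)^3\delta^3m\ge\delta^3m/2$. In each of the two packings, the slots whose $a$-interval lies in a set of measure $O(\eta)$ have volume $O(\eta)$. So their mass is negligible too. In particular, the total deleted mass is less than $1$, and no big slot is deleted.

A rod or plate whose slot is deleted before it is grouped goes to $R$. We add one more group $g$, for which $T_g$ consists of all grains and $S_g$ of their slots. After the three axes have been processed, there are constantly many groups, and the following properties hold.
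\begin{itemize}
\item[(P1)] In $\LL^\sigma$, the long intervals on each axis $a$ have their endpoints in a set $G_a$ of constant size. The short sides of a slot are $1-3\eta$ times the original ones. Each big slot can hold its item.
\item[(P2)] The remaining slots of $S_g$ have the same long axes as the items of $T_g$, and on these axes they are at least as long as every item of $T_g$.
\item[(P3)] $m(T_g)\le m(S_g)+\mu$, where $S_g$ includes its deleted slots.
\item[(P4)] Every item is big, or lies in $R$, or lies in exactly one set $T_g$.
\end{itemize}

\subsection{Building the containers}
Fix $\sigma$, and consider the groups that have sign $\sigma$ or no sign. Add points to each $G_a$ so that it cuts axis $a$ of $Q$ into \emph{strips} of length at most $\zeta$, where $\zeta$ is a small constant chosen below. Products of three strips are called \emph{bricks}, and their number is at most a constant $K$. In each strip, choose one \emph{sample point} uniformly and independently.

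Each big slot becomes a Stack container for its item. Let $B$ be any other slot of $\LL^\sigma$, and let $A$ be its set of short axes. Consider every choice of one strip on each axis of $A$ such that the sample points of these strips lie in the interior of the corresponding intervals of $B$. For each such choice, create a container with filling axes $A$. It occupies the chosen strips on the axes of $A$, and the intervals of $B$ on the other axes.

By (P1), every container is a union of bricks. Almost surely, a brick is used for $B$ only if the point formed by its three sample points lies in the interior of $B$. The slots are disjoint, so the containers are disjoint and there are at most $K$ of them.

Let $X_g$ be the total capacity of the containers created from $S_g$. The expected capacity created from one slot is the product of its short sides. By (P1), $\mathbb E X_g$ is therefore at least $1-9\eta$ times the mass of the remaining slots of $S_g$.

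At most $\delta^{-2}$ slots of $S_g$ have a given point in the interior of their projection to the axes $A$. Hence moving the sample point of a strip of length $w$ changes $X_g$ by at most $w/\delta^2$. The strips have total length at most $3$, so the Efron--Stein inequality \cite[Chapter~3]{BLM} gives
\[
\operatorname{Var}X_g\le\sum_{\text{strips}}w^2/\delta^4\le3\zeta/\delta^4 .
\]
There are constantly many groups. We can thus choose the constant $\zeta$, and then the sample points, so that $\sum_g|X_g-\mathbb EX_g|\le\eta$.

Discard the containers created from groups that have a filling side shorter than $\mu/\eps$. Their total capacity is at most $K\mu/\eps$. By (P2), each item $i\in T_g$ fits every remaining container created from $S_g$, and its size there is $m(i)\le\mu$. Assign the items of $T_g$ to these containers greedily. If some item stays unassigned, then each of them has less than $\mu$ unused capacity. By (P3), the unassigned mass over all groups is at most
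\[
\mu\cdot(\text{number of groups})+(\text{deleted mass})+9\eta\,m(P)+\eta+K\mu/\eps+K\mu .
\]
We now choose $\mu$ small enough for this to be negligible, and for all the earlier steps.

Do this for both signs and add the unassigned items to $R$. Then $v(R)\le m(R)=O(\eta/\delta^3)\le\eps$. Let $P^\sigma$ consist of the items outside $R$ that were assigned for the sign $\sigma$. By (P4), $P^+\cup P^-=P\setminus R$. Only groups of critical plates have a sign, so all other items outside $R$ lie in both sets. This proves Lemma~\ref{lem:main}.\qed

\section{3D Knapsack with Rotations}
\subsection{Preparing the optimal packing}\label{sec:prep}
This preparation is used both with and without rotations. Every item has the orientation that it has in $\OPT$. For $0<\gamma\le\eps$, let
\[
\rho=\eps\gamma^2/16\qquad\text{and}\qquad\gamma'=\rho^3/10 .
\]
This $\rho$ is the value in Lemma~\ref{lem:slab} for boxes with sides at least $\gamma/2$. By Lemma~\ref{lem:shift}, for one of constantly many values of $\gamma$, the items that have an endpoint in $(\gamma',\gamma)\cup(1-\gamma,1-\gamma')$ on some axis have profit at most $\eps\,\opt$. We discard these items.

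A \emph{frame item} is a remaining item that has an interval inside $[0,\gamma']$ or inside $[1-\gamma',1]$. The frame items have volume at most $6\gamma'$. We will apply Lemma~\ref{lem:main} with accuracy $\gamma'$. By Lemma~\ref{lem:shift}, for one of constantly many values $\delta\le\gamma/2$, the items that are not separated have volume at most $\gamma'$. Let $T$ consist of the frame items and the remaining items that are not separated. Let $P$ be the set of all other remaining items. Then
\[
v(T)\le7\gamma'\qquad\text{and}\qquad p(P)+p(T)\ge(1-\eps)\opt .
\]

An item of $P$ \emph{touches} axis $a$ if its $a$-interval contains $[\gamma',\gamma]$. In that case its side on $a$ is long, and the interval has $\gamma/2$ in its interior. Otherwise the interval lies in $[\gamma,1]$. Since $\gamma$ and $\delta$ take constantly many values, all numbers of containers below are bounded in terms of $\eps$.

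\subsection{Proof of Theorem~\ref{thm:rot}}
Let $Z$ be the set of plates in $P$ whose $x$-side is short. We form two subpackings.
\begin{itemize}
\item $P_1$ consists of the items of $P$ that do not touch $x$. We view it as a packing in the box $[\gamma/2,1]\times[0,1]^2$. The axis $x$ is tame by (a).
\item $P_2$ consists of $Z$ and the items that touch $x$. We view it as a packing in the unit cube. The axis $x$ is tame by (b).
\end{itemize}
In both packings, all critical plates belong to $Z$. Moreover, $P_1\cup P_2=P$ and $P_1\cap P_2=Z$.

Apply Lemma~\ref{lem:main} to $P_1$ and to $P_2$, and let $R$ be the union of the two remainders. Consider the four sets $P_1^\pm\setminus R$ and $P_2^\pm\setminus R$. Every item of $P\setminus R$ lies in at least two of them. For an item of $Z$, one is a subset of $P_1$ and one is a subset of $P_2$. Any other item lies in both sets of its own subpacking.

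The set $T\cup R$ has volume at most $9\gamma'\le\rho^3$, so each of its items has a side of length at most $\rho$. Rotate each item so that this is its $x$-side. By Lemma~\ref{lem:slab}, the whole set is $(\eps,4)$-packable in $[0,\gamma/2]\times[0,1]^2$. We can therefore add it to both sets $P_1^\pm\setminus R$.

We now have four container packings, and every item of $P\cup T$ lies in at least two of them. One of the four has profit at least $(1-\eps)\opt/2$. Lemma~\ref{lem:alg} finds a packing of profit $(1/2-O(\eps))\opt$, and rescaling $\eps$ proves the theorem.\qed

\medskip
Rotations were needed only for $T\cup R$. The same proof therefore gives the ratio $2+\eps$ without rotations if all items have their shortest side on the same axis.

\section{3D Knapsack without Rotations}
\subsection{The general case}
\begin{lemma}\label{lem:three}
For every $\eps$ there is a constant $K$ such that, after discarding items of profit at most $\eps\,\opt$, the items of $\OPT$ can be partitioned into three sets that are $(\eps,K)$-packable in the unit cube.
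\end{lemma}
\begin{proof}
Start from the sets $P$ and $T$ of Section~\ref{sec:prep}. Call an item of $P\cup T$ a \emph{wall} if its $y$-side and its $z$-side both exceed $1-\gamma$. The $y$-interval and the $z$-interval of a wall contain $[\gamma',1-\gamma']$. So its $x$-interval is disjoint from that of every other wall and every other item of $P$. Remove the walls from $P$ and $T$, and let $w$ be the sum of their $x$-sides. Partition the rest of $P$ into three sets.

The set $P_1$ consists of the items that touch $x$, and those that touch both $y$ and $z$. Cutting the intervals of the walls out of the $x$-axis gives a packing of $P_1$ in a box with sides $1-w,1,1$. A plate of $P_1$ with first axis $x$ is short on $y$ or on $z$, so it must touch $x$. A plate of $P_1$ with first axis $y$ is short on $x$, so it must touch $y$. Thus $x$ and $y$ are tame by (b). The walls fit in one Stack container with sides $w,1,1$ next to this box.

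The set $P_2$ consists of the other items that do not touch $y$. They touch neither $x$ nor $y$. In the box $Q_2=[\gamma/2,1]\times[\gamma/2,1]\times[0,1]$, both these axes are tame by (a).

The set $P_3$ consists of all items that are left. They touch neither $x$ nor $z$. In the box $Q_3=[\gamma/2,1]\times[0,1]\times[\gamma/2,1]$, both these axes are tame by (a). For this set we order the axes as $x,z,y$.

None of the three packings has a critical plate. By Lemma~\ref{lem:main}, each has a container packing in its box, apart from a remainder of volume at most $\gamma'$. The three remainders and $T$ have total volume at most $10\gamma'=\rho^3$, so each of their items has a side of length at most $\rho$. We distribute these items using Lemma~\ref{lem:slab}.
\begin{itemize}
\item Items with $y$-side at most $\rho$ go to $[0,1]\times[0,\gamma/2]\times[0,1]$, next to $Q_2$.
\item Other items with $z$-side at most $\rho$ go to $[0,1]\times[0,1]\times[0,\gamma/2]$, next to $Q_3$.
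\item Every other item has $x$-side at most $\rho$ and is not a wall. If its $y$-side is at most $1-\gamma$, it goes to $[0,\gamma/2]\times[\gamma/2,1]\times[0,1]$, next to $Q_2$. Otherwise its $z$-side is at most $1-\gamma$, and it goes to $[0,\gamma/2]\times[0,1]\times[\gamma/2,1]$, next to $Q_3$.
\end{itemize}
In each cube the boxes used are disjoint, which completes the proof.
\end{proof}

Lemmas~\ref{lem:three} and~\ref{lem:alg} give the first part of Theorem~\ref{thm:norot}.

\subsection{Uniform profit-density case}
Suppose that $p(i)\le v(i)$ for all items. Then $\opt\le1$. By Theorem~\ref{thm:split}, some container packing has profit at least $(\opt-\eps)/2$. Lemma~\ref{lem:alg} finds a packing of profit $\opt/2-O(\eps)$. This gives the second part of Theorem~\ref{thm:norot}.

\section{3D Bin Packing}
\begin{proof}[Proof of Theorem~\ref{thm:bp}]
Let $b$ be the least number of unit cubes that hold all items. There are polynomial-time algorithms with asymptotic ratio below $2.9$, both without rotations \cite{Caprara} and with rotations \cite{Sharma}. They use at most $3b$ bins once $b$ exceeds a constant $b_0$.

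Suppose that $b\le b_0$. We may try all such values. Let $\rho=1/40$, which is the value in Lemma~\ref{lem:slab} for the unit cube and accuracy $1/10$. Apply Theorem~\ref{thm:split} to every bin of an optimal solution. This gives $2b$ container packings that miss a volume of at most $b\eps$. Run Lemma~\ref{lem:alg} for $2b$ cubes, with volumes as profits. For a small enough constant $\eps$, the items that it leaves out have volume $O(b\eps)\le\rho^3$.

Each of these items has a side of length at most $\rho$. By Lemma~\ref{lem:slab} and NFDH, they can be packed in three more bins, one for each axis. With rotations, one more bin suffices. In total we use $2b+3\le5b$ bins without rotations, and $2b+1\le3b$ bins with rotations.
\end{proof}

\section{Lower Bounds for Container Packings}\label{sec:lower}
The number three in Lemma~\ref{lem:three} is optimal. For every $q$, Jansen et al.\ \cite[Section~7]{JKKST} give $3q$ items of unit profit that fit in the knapsack, but of which $K$ containers hold at most $q+6K$. So without rotations, the worst-case ratio between $\opt$ and the best packing into constantly many containers tends to exactly $3$.

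The number two in Theorem~\ref{thm:split} is optimal as well. We show this with pinwheels, in the spirit of the lower bound of Bansal and Khan \cite{BK} for rounding rectangles.

\begin{theorem}
For every $q$ there is a set of items of volume more than $0.99$ that fits in the unit cube, and for which every $(\eps,K)$-packable subset has volume at most $3/4+K/(2q)$.
\end{theorem}
\begin{proof}
For $i=1,\dots,q$, let $t_i=i/(100q)$. Take two items with sides $(\frac12+t_i,\frac12-t_i,\frac1q)$ and two with sides $(\frac12-t_i,\frac12+t_i,\frac1q)$. These four fit as a pinwheel in one horizontal layer, and they leave a hole of area $4t_i^2$.

Every item has two sides longer than $1/3$, so it fits only Stack containers. Call a container \emph{crowded} if it holds at least three items. A crowded container stacks along $z$ and holds two different shapes. Its $x$-side and $y$-side therefore both exceed $1/3$, and their sum exceeds $1$.

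Suppose a horizontal plane passes through the interiors of four crowded containers. Each cross-section has one of the four points $\{1/3,2/3\}^2$ in its interior, and no two share such a point. The two cross-sections in a row then have $x$-sides of sum at most $1$, and the two in a column have $y$-sides of sum at most $1$. The eight sides sum to at most $4$, a contradiction.

So the crowded containers have total height at most $3$ and hold at most $3q$ items. The other containers hold at most $2K$ items. Each item has volume less than $1/(4q)$, and the bound follows.
\end{proof}

\end{document}
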